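# Menus with Recommendations: A Short Proof of the Extended Taxation Principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** When a contract fixes only some of a principal's decisions, the agent's message also influences the others. Han and Xiong (2026) show that menus with non-binding recommendations form a minimal canonical contract space in this setting, with one principal or several. This paper derives their theorems from one replication lemma and a count of menus. The lemma says that a contract profile under which the agent can name every feasible outcome reproduces the equilibrium allocations of any profile with the same menus. The count needs no private information, so the hypothesis that types are at least as numerous as contractible actions can be dropped.

## 1 Introduction

Under full commitment, a mechanism matters only through the menu of actions it offers. Under imperfect commitment, it also matters as a means of communication. An employer who fixes a wage and assigns tasks later may respond differently to two messages that select the same wage.

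The extended taxation principle of Han and Xiong (2026, Theorems 1 and 2; henceforth HX) says how much communication is needed. It suffices to let the agent choose from a menu and recommend a discretionary action, and no contract space of smaller cardinality suffices.

This paper gives a shorter proof. The difficult case has competing principals, because a deviator may offer a contract with too few messages to carry recommendations. HX handle it with an auxiliary space of partial-recommendation contracts, a refinement relation between contracts, and six lemmas. Three of those lemmas are separate constructions of strategies and beliefs.

The simplification comes from placing a condition on the whole contract profile. Call a profile *expressive* if the agent can select any available contractible actions while publicly naming any feasible discretionary actions. It does not matter which principal's contract carries the name. One construction shows that an expressive profile reproduces every equilibrium allocation of every profile with the same menus. Menus with recommendations are expressive. If each contract also has a field for naming everyone's discretionary actions, the profile remains expressive after any unilateral deviation. The same lemma therefore gives both directions of the robustness result, and no intermediate contract space is needed.

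Minimality also has a shorter proof. With indifferent principals, every deviation is unprofitable, and a single lottery used by all types identifies any countable menu. There are as many countable menus as there are menus, so the number of types plays no role.

One convention needs to be explicit. For uncountable action sets, the theorems fail if "measurable" means Borel at every message and nothing further is assumed (Appendix D). I therefore use completed probability measures, under which the theorems hold with no additional hypothesis. The same proof gives the Borel version for countable action sets, and more generally under a selection condition.

**Related Literature.** The taxation principle is associated with Guesnerie (1995). Peters (2001) and Martimort and Stole (2002) replace mechanisms by their ranges in common agency. For limited commitment, Bester and Strausz (2001) and Doval and Skreta (2022) develop revelation principles, and Han and Xiong (2023) obtain menu theorems with recommendations in finite common-agency environments.

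The closest work is HX, from which three ideas are taken. The first is to merge messages that induce the same outcome and average their posteriors. This is their Lemma 1, a version of the obedience argument of Myerson (1982). The second is to send information through a rival's contract after a deviation, as in their Lemma 6. The third is to identify a menu by making the agent prefer every action outside it. The contribution here is to make the first two ideas a single step, by encoding outcomes rather than messages, and to carry out the third without screening types.

Section 2 gives an example, Section 3 sets out the model, and Section 4 states the results. Section 5 concludes. Proofs are in the Appendix.

## 2 An Example: Task Assignment with Two Employers

A worker of type $\theta\in\{0,1\}$ contracts with two firms, each of which offers a single wage. Firm 1 later assigns a task $y\in\{0,1\}$. The worker and firm 1 each receive one if $y=\theta$ and zero otherwise.

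If each contract has one message, the task cannot depend on the type. If firm 1 invites a recommendation, there is an equilibrium in which the worker recommends $\theta$ and the firm complies. Now suppose firm 1 withdraws the invitation, but firm 2's contract has a field in which the worker can name a task. Since messages are public, firm 1 reads that field and the same allocation results. A firm controls its own menu, but it cannot by itself restrict what the worker can say.

## 3 A Model of Imperfect Commitment

The model is the public-contracting model of HX.

### 3.1 Environment

A finite set $\mathcal J$ of principals faces an agent who privately knows $\theta\in\Theta$. Principal $j$ takes a contractible action $x_j\in X_j$ and a discretionary action in a non-empty set $F_j(x_j)\subseteq Y_j$. The spaces $\Theta$, $X_j$ and $Y_j$ are non-empty and standard Borel. Dropping a subscript denotes the product over principals. An *outcome* is a pair $(x,y)$ with $y\in F(x)$.

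A *payoff environment* consists of a prior $\mu\in\Delta(\Theta)$, a Borel outside option $U:\Theta\to\mathbb R$, and Borel utilities $u,v_j:X\times Y\times\Theta\to\mathbb R$ for the agent and the principals.

### 3.2 Contracts and continuation play

A *menu* for $j$ is a non-empty Borel set $L_j\subseteq X_j$ on which $F_j$ has a Borel selector and for which
$$Z_j(L_j):=\{(x_j,y_j):x_j\in L_j,\ y_j\in F_j(x_j)\}$$
is Borel. Let $\mathcal L$ be the set of products $L=\times_jL_j$ of menus, and let $Z(L)$ be the set of outcomes with $x\in L$.

A *contract* is a Borel map $G_j:M_j\to X_j$ on a standard Borel message space, such that its range is a menu and it has a Borel right inverse on that range. These are the admissibility conditions of HX. A contract profile is thus a map $G:M\to X$ with range in $\mathcal L$.

Contracts are announced publicly. The agent then sends a public message profile according to $q:\Theta\to\Delta(M)$. After $m$, principals hold beliefs $p_j(m)\in\Delta(\Theta)$ and simultaneously choose $\gamma(m)\in F(G(m))$. Write
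$$a(m):=(G(m),\gamma(m)),\qquad \nu:=\int_\Theta q(\theta)\,\mu[d\theta]$$
for the outcome map and the distribution of messages.

A map is *$\lambda$-measurable* if it is Borel on a Borel set of $\lambda$-probability one or, equivalently, measurable for the completion of $\lambda$. Strategies and beliefs are required to be measurable for the distributions against which they are integrated: $q$ for $\mu$, each $p_j$ for $\nu$, and $\gamma$ for $\nu$ and every $q(\theta)$. All Borel strategies and beliefs qualify. As in HX, expected payoffs are taken to be well defined. They need not be bounded.

### 3.3 Equilibrium

A belief $\pi$ *supports* the outcome $(x,y)$ for principal $j$ if
$$\int v_j(x,y,\theta)\,\pi[d\theta]\ \ge\ \int v_j(x,(y_j',y_{-j}),\theta)\,\pi[d\theta]\qquad\text{for all }y_j'\in F_j(x_j).$$
These inequalities are linear in $\pi$, so a mixture of beliefs that support an outcome also supports it. (For unbounded payoffs, write $\int g\ge\int h$ as $\int(g^++h^-)\ge\int(g^-+h^+)$ and apply Tonelli's theorem.)

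**Definition 1.** A triple $(\gamma,q,p)$ is a *continuation equilibrium* at $G$ if:

- **(A)** for every $\theta$,
$$\int u(a(m),\theta)\,q(\theta)[dm]\ \ge\ \max\Big\{U(\theta),\ \sup_{m\in M}u(a(m),\theta)\Big\};$$
- **(B)** for every $j$ and all Borel $D\subseteq\Theta$ and $B\subseteq M$,
$$\int_B p_j(m)[D]\,\nu[dm]=\int_D q(\theta)[B]\,\mu[d\theta];$$
- **(P)** for every $j$ and every $m$, the belief $p_j(m)$ supports $a(m)$ for $j$.

The induced *allocation* $z$ assigns to each type the lottery $z(\theta)=q(\theta)\circ a^{-1}$. Let $E(G)$ be the set of allocations induced by continuation equilibria at $G$. Principal $j$'s ex ante payoff depends only on the allocation:
$$V_j(z):=\iint v_j(x,y,\theta)\,z(\theta)[d(x,y)]\,\mu[d\theta].$$

A *contract space* is a product $\mathcal G=\times_j\mathcal G_j$ of non-empty sets of contracts.

**Definition 2.** A continuation equilibrium at $G\in\mathcal G$ with allocation $z$ is *$\mathcal G$-robust* if, for every $j$ and every $G_j'\in\mathcal G_j$, some $z'\in E(G_j',G_{-j})$ satisfies $V_j(z')\le V_j(z)$. It is *robust* if it is $\mathcal G$-robust for every $\mathcal G$ containing $G$, that is, if it passes this test for every $j$ and every contract $G_j'$.

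## 4 The Extended Taxation Principle

### 4.1 Canonicality

**Definition 3.** A contract space $\mathcal G$ is:

- *canonical for continuation equilibrium* if, in every payoff environment, each continuation-equilibrium allocation of any contract profile lies in $E(G)$ for some $G\in\mathcal G$;
- *canonical for robust equilibrium* if, in every payoff environment, $\mathcal G$-robust equilibria and robust equilibria induce the same set of allocations.

A canonical space is *minimal* if every space that is canonical in the same sense has at least its cardinality.

### 4.2 Menus with recommendations

The *menu with recommendations* on $L_j$ is the contract $Z_j(L_j)\to X_j$ given by $(x_j,y_j)\mapsto x_j$. Let $\mathcal G_j^*$ be the set of these contracts, so that $|\mathcal G^*|=|\mathcal L|$. For any contract $G_j$, write $G_j^*$ for the member of $\mathcal G_j^*$ with the same range.

**Theorem 1.** *For any number of principals, $\mathcal G^*$ is canonical for continuation equilibrium and is minimal.*

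**Theorem 2.** *If $|\mathcal J|\ge2$, then $\mathcal G^*$ is canonical for robust equilibrium and is minimal.*

These are Theorems 1 and 2 of HX without the hypothesis $|\Theta|\ge|X|$.

### 4.3 Expressive profiles and implementation

**Definition 4.** A contract profile $H:N\to X$ with range $L$ is *expressive* if there are Borel maps $e:Z(L)\to N$ and $d:N\to Y$ such that
$$H(e(x,y))=x\quad\text{and}\quad d(e(x,y))=y\qquad\text{for all }(x,y)\in Z(L).$$

The message $e(x,y)$ selects $x$ and names $y$, and $d$ reads the name. Two kinds of profile have this property.

**(E1)** Every profile in $\mathcal G^*$ is expressive. Take $e$ to be the identity and $d(x,y)=y$.

**(E2)** Given a contract $G_k$, define the contract $G_k^+:M_k\times Y\to X_k$ by $G_k^+(m_k,y)=G_k(m_k)$. Every profile containing at least one contract of this form is expressive. To obtain $e(x,y)$, apply a Borel right inverse of the profile to $x$ and overwrite $k$'s extra coordinate with $y$. Let $d$ read that coordinate.

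**Lemma 1 (Replication).** *If the profiles $G$ and $H$ have the same range and $H$ is expressive, then $E(G)\subseteq E(H)$.*

This is the only lemma needed. The proof of Theorem 2 also identifies contracts that withstand arbitrary deviations.

**Corollary 1.** *Let $|\mathcal J|\ge2$. The allocation of a $\mathcal G^*$-robust equilibrium at $G$ is induced by a robust equilibrium at $G^+=(G_k^+)_{k\in\mathcal J}$.*

Proposition 2 of HX uses the on-path message space $M$ as the extra coordinate. That space may be a single point even when many outcomes must be distinguished after a deviation. The coordinate $Y$ is large enough after every deviation.

## 5 Conclusion

Among expressive profiles, the set of continuation-equilibrium allocations depends only on the menus. With public messages and at least two principals, contracts can be written so that no principal can destroy expressiveness alone. A deviation then amounts to a change of menu, as it does under full commitment.

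# Appendix

Appendices A to C prove the lemma, canonicality and minimality. Appendix D concerns the measurability convention and is not used in those proofs. The outside results used are three textbook facts about standard Borel spaces (Kechris, 1995).

- **Disintegration (17.35).** Let $f:M\to N$ be Borel, $\nu\in\Delta(M)$ and $\nu'=\nu\circ f^{-1}$. There is a Borel map $\kappa:N\to\Delta(M)$ with $\nu=\int\kappa(n)\,\nu'[dn]$ and $\kappa(n)[f^{-1}(n)]=1$ for $\nu'$-almost every $n$.
- **Images (21.10, 14.2).** The image of a Borel set under a Borel map is measurable for the completion of every Borel probability measure. Some Borel map $[0,1]\to[0,1]$ has a non-Borel range.
- **Cardinality (13.6).** An uncountable Borel set has the cardinality $\mathfrak c$ of the continuum. A standard Borel space has at most $\mathfrak c$ Borel subsets.

## A Proof of Lemma 1

Let $(\gamma,q,p)$ be a continuation equilibrium at $G:M\to X$, with outcome map $a$ and allocation $z$. Let $s$ be a Borel right inverse of $G$, and let $e$ and $d$ be as in Definition 4 for $H:N\to X$.

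**Strategies.** The agent names the outcome she would have obtained. Put $f:=e\circ a$ and define
$$q'(\theta):=q(\theta)\circ f^{-1},\qquad 
\gamma'(n):=\begin{cases}d(n)&\text{if }n\in f(M),\\ \gamma(s(H(n)))&\text{otherwise.}\end{cases}$$
The new outcome map $a'=(H,\gamma')$ satisfies $a'(f(m))=a(m)$ by Definition 4, and $a'(n)=a(s(H(n)))$ for $n\notin f(M)$. Hence
$$a'\circ f=a\qquad\text{and}\qquad a'(N)=a(M).\tag{1}$$
By the first identity, every type still receives $z(\theta)$. By the second, $\gamma'$ is feasible and the agent can reach exactly the same outcomes as before. Thus (A) holds.

**Beliefs.** The new distribution of messages is $\nu'=\nu\circ f^{-1}$. Take a Borel set $M_0$ with $\nu[M_0]=1$ on which $f$ and $p$ are Borel, and disintegrate $\nu$ along $f|_{M_0}$. This gives a kernel $\kappa$ and a Borel set $N_0$ with $\nu'[N_0]=1$ such that $\kappa(n)$ is concentrated on $M_0\cap f^{-1}(n)$ for every $n\in N_0$. By (1), for each $n$ we may choose some $r(n)\in M$ with $a(r(n))=a'(n)$. Set
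$$p_j'(n):=\begin{cases}\displaystyle\int p_j(m)\,\kappa(n)[dm]&\text{if }n\in N_0,\\[4pt] p_j(r(n))&\text{otherwise.}\end{cases}$$
In both cases $p_j'(n)$ is a mixture of beliefs $p_j(m)$ with $a(m)=a'(n)$. Each of them supports $a'(n)$ for $j$, so (P) holds at every $n$. For Borel $B\subseteq N$ and $D\subseteq\Theta$,
$$\int_Bp_j'(n)[D]\,\nu'[dn]=\int_{M_0\cap f^{-1}(B)}p_j(m)[D]\,\nu[dm]=\int_Dq'(\theta)[B]\,\mu[d\theta].$$
The first equality is the disintegration. The second uses (B) at $G$ and the fact that $q(\theta)[M_0]=1$ for $\mu$-almost every $\theta$. Thus (B) holds.

**Measurability.** The map $p'$ is Borel on $N_0$. The map $q'$ is Borel on a Borel set of $\mu$-probability one on which $q$ is Borel and $q(\theta)[M_0]=1$. Finally, let $\lambda$ be $\nu$ or any $q(\theta)$, and let $K$ be a Borel set of $\lambda$-probability one on which $f$ is Borel. The image $f(K)$ is measurable for the completion of $\lambda\circ f^{-1}$ and has probability one. Since $\gamma'=d$ on $f(K)$, the map $\gamma'$ is $(\lambda\circ f^{-1})$-measurable.

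Therefore $z\in E(H)$. $\blacksquare$

## B Proof of Canonicality in Theorems 1 and 2

Fix a payoff environment. Lemma 1 and (E1) give $E(G)\subseteq E(G^*)$ for every profile $G$. This is canonicality for continuation equilibrium.

Next, let $z$ be induced by a robust equilibrium at $G$. Then $z\in E(G^*)$. For any $j$ and any $H_j\in\mathcal G_j^*$, robustness provides an allocation
$$z'\in E(H_j,G_{-j})\subseteq E(H_j,G^*_{-j})\qquad\text{with }V_j(z')\le V_j(z),$$
where the inclusion is Lemma 1 with (E1). So $z$ is induced by a $\mathcal G^*$-robust equilibrium at $G^*$.

Conversely, let $|\mathcal J|\ge2$ and let $z$ be induced by a $\mathcal G^*$-robust equilibrium at $G$. Then $z\in E(G^+)$ by Lemma 1 with (E2). For any $j$ and any contract $H_j$, robustness against $H_j^*$ provides an allocation
$$z'\in E(H_j^*,G_{-j})\subseteq E(H_j,G^+_{-j})\qquad\text{with }V_j(z')\le V_j(z).$$
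The inclusion is again Lemma 1 with (E2), which applies because some principal $k\ne j$ still offers $G_k^+$. So $z$ is induced by a robust equilibrium at $G^+$. This also proves Corollary 1. $\blacksquare$

## C Proof of Minimality in Theorems 1 and 2

Let $\mathcal G$ be canonical in either sense. We first show that every countable (possibly finite) $L\in\mathcal L$ is the range of a profile in $\mathcal G$. Take any prior and set
$$U=0,\qquad v_j=0\ \text{ for all }j,\qquad u(x,y,\theta)=\mathbf 1\{x\notin L\}.$$

Every contract profile $G$ has a continuation equilibrium. Principals keep the prior and play $\gamma=\sigma\circ G$, where $\sigma$ is a Borel selector of $F$ on the range of $G$. All types use the same lottery over messages that maximize $u$. Such messages exist because $u$ takes at most two values. As principals are indifferent, every continuation equilibrium is therefore robust.

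At the profile in $\mathcal G^*$ with range $L$, all messages are optimal, so we may choose the lottery to give positive probability to every $x\in L$. By canonicality, the resulting allocation lies in $E(G)$ for some $G\in\mathcal G$. The range of $G$ contains $L$, because each point of $L$ occurs with positive probability. It contains nothing else, because the agent could otherwise obtain one instead of zero.

Thus $|\mathcal G|$ is at least the number of countable members of $\mathcal L$. If all members are countable, then $|\mathcal G|\ge|\mathcal L|$. Otherwise some $L\in\mathcal L$ has $\mathfrak c$ points. For each $x\in L$, the singleton $\{x\}$ belongs to $\mathcal L$, since sections of the Borel sets $Z_j(L_j)$ are Borel. Hence $|\mathcal G|\ge\mathfrak c\ge|\mathcal L|$. In both cases $|\mathcal G|\ge|\mathcal L|=|\mathcal G^*|$. $\blacksquare$

## D Borel Strategies

**A Borel version.** Suppose equilibria are required to have Borel strategies and beliefs, and an outcome map $a$ with Borel range and a Borel right inverse $t$. The condition on $a$ parallels the one HX place on contracts, and it is automatic when $X$ and $Y$ are countable. Both theorems then hold with the same proofs.

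Indeed, in Appendix A the set
$$f(M)=\{n:(H(n),d(n))\in a(M)\text{ and }e(H(n),d(n))=n\}$$
is Borel, and we can take $r=t\circ a'$. Then $\gamma'$, $q'$ and $p'$ are Borel, and $a'$ has the Borel range $a(M)$ with right inverse $e$. The equilibria in Appendix C also qualify. Their outcome sets are graphs of Borel selectors, and a right inverse of $G$ gives one for the outcome map. Appendix B is unchanged.

**Failure without such a condition.** Suppose instead that strategies and beliefs are simply required to be Borel. Take one principal, $\Theta=X=[0,1]$, $F(x)=Y=\{0,1\}$, any prior, and a Borel map $g:\Theta\to X$ whose range is not Borel. Let
$$u=U=0,\qquad v(x,y,\theta)=-y\,\mathbf 1\{x\ne g(\theta)\}.$$
On $M=[0,1]\times\{0,1\}$, define $G(w,0)=w$ and $G(w,1)=g(w)$. This is a contract with range $X$ and right inverse $x\mapsto(x,0)$. The Borel triple
$$\gamma(w,i)=i,\qquad q(\theta)=\delta_{(\theta,1)},\qquad p(w,i)=\delta_w$$
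is a continuation equilibrium, since the principal receives his maximal payoff of zero after every message. It induces $z(\theta)=\delta_{(g(\theta),1)}$.

Suppose a menu with recommendations on some $L$ induced $z$ with a Borel strategy $\gamma'$. The set
$$S=\{x\in L:\gamma'(x,0)=1\text{ or }\gamma'(x,1)=1\}$$
would be Borel. It contains $g(\Theta)$ because $z$ is induced. It contains no other $x$, because at such an $x$ the action $y=1$ is strictly worse than $y=0$ under every belief. So $S=g(\Theta)$, a contradiction.

For Theorem 2, add a second principal with one contractible action, two payoff-irrelevant discretionary actions, and zero payoff. Every contract profile has a pooling equilibrium with $y_1=0$ and zero payoffs, so the equilibrium above is robust. Under $\mathcal G^*$, four message profiles lie above each available $x_1$, and the same contradiction follows. Both examples satisfy $|\Theta|\ge|X|$.
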